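# Anomalous correlators and ghost excitations in nonlinear dispersive wave systems without closure assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study anomalous correlators and negative-frequency ("ghost") excitations in the β-Fermi-Pasta-Ulam-Tsingou chain with no statistical closure. For random-phase Rayleigh-Jeans data, we prove the weakly nonlinear law for the anomalous correlator for all times, uniformly in the number of particles. At any nonlinearity, the ghost fraction of a stationary state splits exactly into a part fixed by the anomalous correlator and a part that no Bogoliubov transformation removes. In thermal equilibrium the second part is strictly positive, and we bound it on both sides by static averages. The ghost fraction tends to 1/2 at strong nonlinearity. At weak nonlinearity we obtain its exact leading term. This contains a line four times weaker than originally predicted and a three-wave continuum of the same order. The weakly nonlinear result extends to general finite Hamiltonian systems with cubic nonlinearity.

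## I. Introduction

Wave Turbulence describes a random wave field through its spectrum $n_k=\langle|a_k|^2\rangle$ [1]. Homogeneity allows one more second-order quantity, the anomalous spectrum $m_k=\langle a_ka_{-k}\rangle$, long familiar in pumped systems [2]. Zaleski, Onorato and Lvov [3] found that it arises spontaneously in the β-Fermi-Pasta-Ulam-Tsingou (FPUT) chain, together with spectral weight at negative frequencies, which they called ghost excitations. They derived formulas for both from a near-identity transformation and a generalized Wick closure. Their ghost formula matched simulations only for a ratio of nonlinear to linear energy below about 0.03.

Villois *et al.* [4] proved that phase-invariant systems with phase-invariant data develop no anomalous correlators. For other systems they proposed a linear model in which a Bogoliubov transformation eliminates the negative frequencies.

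Equal-time equilibrium statistics are well understood. Gershgorin, Lvov and Cai [5] constructed renormalized waves with zero anomalous correlator. Zhang, Zhang and Zhao [6] gave exact finite-size occupations and, for related models, exact mean frequencies. The ghost fraction, however, depends on correlations at all time lags, and rigorous kinetic theory for the chain covers only restricted time intervals [7].

In this paper we first prove the prediction of Ref. [3] for the anomalous correlator, with no limit on time. We then determine how ghosts are related to it. Anomalous correlators force ghosts to exist, but account for only part of them, even at leading order. Our results correct the ghost formula of Ref. [3] and replace it with bounds valid at every nonlinearity.

Several tools are borrowed. Projecting the force on the displacement is the first step of Mori's method, applied to chains by Lepri [8]. Frequency moments are classical; see Ref. [9] for the FPUT chain. Invariance of the Gibbs measure is used to control remainders in Ref. [10], and relative entropy is a standard tool for hydrodynamic limits [11]. Our three-wave term is analogous to the forced-wave spectra of formal Gaussian perturbation theory [12].

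## II. The Model

Consider a periodic chain of $N\ge2$ particles with stretches $r_j=q_{j+1}-q_j$. Measuring $q_j,p_j$ in units of $\sqrt T$ leaves one parameter, $g=\beta T>0$:

$$
H=H_2+H_4=\sum_j\Big(\frac{p_j^2}{2}+V(r_j)\Big),\qquad V(r)=\frac{r^2}{2}+\frac{g r^4}{4}. \tag{1}
$$

The phase space is the Euclidean space $X=\{(r,p):\sum r_j=\sum p_j=0\}$. We write $\sigma=1-1/N$ and $\hat u_k=N^{-1/2}\sum_ju_je^{-ikj}$. Wave numbers are multiples of $2\pi/N$ in $(-\pi,\pi]$, nonzero unless stated otherwise. The normal variables and the equation of motion are

$$
a_k=\frac{\omega_k\hat q_k+i\hat p_k}{\sqrt{2\omega_k}},\qquad \omega_k=2|\sin(k/2)|, \tag{2}
$$

$$
\frac{d^2\hat r_k}{dt^2}=-\omega_k^2\,\widehat{V'(r)}_k . \tag{3}
$$

The constant called $T$ in Ref. [3] is our $T/N$. The letter $C$ denotes constants independent of $N$, $k$, $g$ and time.

A *stationary state* is an invariant probability density on $X$ with finite moments, symmetric under lattice shifts and under $p\to-p$. We use two examples.

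- The Gibbs state is $\mu\propto e^{-H}$.
- The random-phase ensemble $\mu_0\propto e^{-H_2}$ has independent Gaussian $a_k$ with $n_k=1/\omega_k$ and $m_k=0$. Let $\mu_t$ be its nonlinear evolution, with averages $\langle\cdot\rangle_t$. Since $\mu_0$ has a density with respect to $\mu$, the mean ergodic theorem shows that the time average of $\mu_t$ converges to a stationary state $\bar\mu$.

We assume neither ergodicity nor thermalization.

### A. The $(k-\Omega)$ spectrum

In a stationary state, an observable $u$ has a positive spectral measure defined by

$$
\langle u(t)u(0)^*\rangle=\int e^{-i\Omega t}S_u(d\Omega). \tag{4}
$$

By time reversal, $S_u$ is even if $u$ depends only on $r$. Since $\hat p_k$ is the time derivative of $\hat q_k$, the $(k-\Omega)$ spectrum is

$$
\mathcal N_k(d\Omega)=S_{a_k}(d\Omega)=\frac{(\omega_k+\Omega)^2}{2\omega_k}\,S_{\hat q_k}(d\Omega). \tag{5}
$$

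The lower branch is therefore the mirror image of the upper one, multiplied by $(|\Omega|-\omega_k)^2/(|\Omega|+\omega_k)^2$.

The ghost fraction $G_k$ is the share of $\mathcal N_k$ at negative frequencies, with any mass at $\Omega=0$ counted with weight one half:

$$
1-2G_k=\frac1{n_k}\int\operatorname{sgn}(\Omega)\,\mathcal N_k(d\Omega). \tag{6}
$$

The ratio measured in Ref. [3] is $\mathrm N_{\rm ghost}/\mathrm N_{\rm tot}=\sum n_kG_k/\sum n_k$.

## III. Anomalous correlators

Equations (2) and (3) give, on every trajectory, the virial identity

$$
\omega_ka_ka_{-k}=-\frac g2\operatorname{Re}\big(\hat r_k^*\,\widehat{r^3}_k\big)+\frac{1}{\omega_k}\frac{dA_k}{dt},
\qquad A_k=\frac i2|\hat r_k|^2-\frac{\omega_k}2\operatorname{Re}(\hat q_k\hat p_k^*). \tag{7}
$$

In any stationary state, $m_k$ is thus real and $\sum_k\omega_km_k=-2\langle H_4\rangle$. For random-phase data, Eq. (7) also controls the evolution.

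***Theorem 1 –*** *Let $g\le1/2$, and let $\overline m_k$ be the average of $\langle a_ka_{-k}\rangle_t$ over any time interval of length $\tau\ge1$. Then*

$$
\max_l\Big|\frac1N\sum_ke^{ikl}\Big(\omega_k\overline m_k+\frac32\sigma g\Big)\Big|\le C\big(g^2+g\,\tau^{-1/2}\big). \tag{8}
$$

The proof is in Appendix A. In the original units, Eq. (8) states that $\omega_k\overline m_k\simeq-\frac32\sigma\beta T^2$ when tested against any smooth function of $k$. This is the law of Ref. [3], with its sign, its finite-size factor and an error bound. The averaging interval may start arbitrarily late, far beyond the kinetic time.

## IV. Ghost excitations

### A. An exact relation with the anomalous correlator

Let $E_k$ denote the average over $\Omega$ with respect to the normalized measure $S_{\hat q_k}$. Define

$$
\tilde\omega_k^2=E_k\Omega^2=\frac{\langle|\hat p_k|^2\rangle}{\langle|\hat q_k|^2\rangle},\qquad
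D_k=\frac12\Big(1-\frac{E_k|\Omega|}{\tilde\omega_k}\Big)=\frac14E_k\Big(\frac{|\Omega|}{\tilde\omega_k}-1\Big)^2 . \tag{9}
$$

***Theorem 2 –*** *In every stationary state and at every nonlinearity,*

$$
1-2G_k=\sqrt{1-m_k^2/n_k^2}\;(1-2D_k). \tag{10}
$$

*Moreover, $D_k$ is the smallest ghost fraction of any nonzero linear combination of $a_k$ and $a_{-k}^*$.*

*Proof –* Such a combination has the form $A\hat q_k+iB\hat p_k$, with spectral measure $|A+B\Omega|^2S_{\hat q_k}$. Since $S_{\hat q_k}$ is even, its ghost fraction $G$ satisfies

$$
1-2G=\frac{2\operatorname{Re}(AB^*)\,\tilde\omega_k}{|A|^2+|B|^2\tilde\omega_k^2}\,(1-2D_k). \tag{11}
$$

The prefactor is at most one, with equality for $A=\tilde\omega_k$, $B=1$. For $a_k$ itself, take $A=\omega_k$, $B=1$, and use $m_k/n_k=(\omega_k^2-\tilde\omega_k^2)/(\omega_k^2+\tilde\omega_k^2)$. ∎

We call $D_k$ the *irreducible* ghost fraction. The minimizer is the renormalized wave of Ref. [5], whose anomalous correlator is zero.

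Now average Eq. (10) with weights $\omega_kn_k$. Concavity of the square root and the sum rule below Eq. (7) give

$$
\frac{\sum_k\omega_kn_kG_k}{\sum_k\omega_kn_k}\ge\frac{1-\sqrt{1-4\bar\epsilon^{\,2}}}2\ge\bar\epsilon^{\,2},\qquad \bar\epsilon=\frac{\langle H_4\rangle}{\langle H_2\rangle}. \tag{12}
$$

Ghosts are therefore present in every stationary state, thermal or not.

### B. Thermal equilibrium at arbitrary nonlinearity

In the Gibbs state, integration by parts gives

$$
\langle|\hat p_k|^2\rangle=\langle\hat r_k^*\,\widehat{V'}_k\rangle=1,\qquad \langle|\widehat{V'}_k|^2\rangle=\langle V''(r_0)\rangle. \tag{13}
$$

The stretches are exchangeable and sum to zero, so $\langle|\hat r_k|^2\rangle=\langle r_0^2\rangle/\sigma$. Hence $\tilde\omega_k=\eta\omega_k$ with $\eta$ independent of $k$, as is known [5,6]. With $c_j=V''(r_j)-\eta^2$, the static quantities we need are

$$
\eta^2=\frac{\sigma}{\langle r_0^2\rangle},\qquad
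\kappa=\frac{\langle V''\rangle}{\eta^2}-1,\qquad
\Lambda_k^2=\frac{2\big(\langle c_0^2\rangle-\langle c_0c_1\rangle\cos k\big)}{\kappa\eta^2}. \tag{14}
$$

***Theorem 3 –*** *In the Gibbs state, for all $g>0$, $N$ and $k$,*

$$
G_k=\frac{(\eta-1)^2}{2(1+\eta^2)}+\frac{2\eta}{1+\eta^2}D_k, \tag{15}
$$

$$
0<\frac\kappa4\Big(1+\frac{\Lambda_k}{\eta\omega_k}\Big)^{-2}\le D_k\le\frac12\Big(1-\frac1{\sqrt{1+\kappa}}\Big). \tag{16}
$$

*Proof –* Equation (15) restates Eq. (10).

Introduce the residual force $f_j=V'(r_j)-\eta^2r_j$. By Eq. (13), $\hat f_k$ is orthogonal to $\hat r_k$ and $\langle|\hat f_k|^2\rangle=\kappa\eta^2$. The cubic part of $\hat f_k$ is nonzero at $r_j=\cos kj$, so $\kappa>0$.

Put $x=\Omega/\tilde\omega_k$. Equation (3) gives $S_{\hat f_k}=\eta^4(x^2-1)^2S_{\hat r_k}$, and $S_{\hat r_k}$ has mass $\eta^{-2}$. It follows that $E_kx^4=1+\kappa$ and

$$
D_k=\frac1{4\eta^2}\int\phi\Big(\frac{\Omega}{\eta\omega_k}\Big)S_{\hat f_k}(d\Omega),\qquad \phi(x)=\frac1{(1+|x|)^2}. \tag{17}
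$$

Hölder's inequality, $1=E_kx^2\le(E_k|x|)^{2/3}(E_kx^4)^{1/3}$, gives the upper bound.

For the lower bound, note that $\dot f_j=c_j(p_{j+1}-p_j)$. Averaging over the Gaussian momenta shows that the normalized measure $S_{\hat f_k}$ has second moment $\Lambda_k^2$. Since $\phi$ is convex and decreasing as a function of $|x|$, Jensen's inequality in Eq. (17) gives the bound. ∎

*Long chains –* As $N\to\infty$, the averages in Eq. (14) become those of independent stretches with density proportional to $e^{-V}$ [6]. The bounds then involve only one-dimensional integrals, and $\kappa\eta^2\to\langle(V'-\eta^2r)^2\rangle>0$. Thus $D_k\ge c(g)\,\omega_k^2$ with $c(g)>0$ independent of $N$. The irreducible ghosts survive the thermodynamic limit.

*Strong nonlinearity –* Equation (13) implies $\langle r_0^2\rangle+g\langle r_0^4\rangle=\sigma$. Also $\langle r_0^4\rangle\ge\langle r_0^2\rangle^2$ and $\kappa\eta^4=\eta^2+3\sigma g-\eta^4$. Together with Theorem 3, these give

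$$
\sigma g\le\eta^4-\eta^2\le3\sigma g,\qquad \kappa\le2,\qquad
\frac{\eta}{\sqrt3\,(1+\eta^2)}\le\frac12-G_k\le\frac{\eta}{1+\eta^2}. \tag{18}
$$

So $1/2-G_k$ is of exact order $g^{-1/4}$ as $g\to\infty$, uniformly in $N$ and $k$. The largest ratio reported in Ref. [3], about 25%, is not a saturation value.

### C. The weakly nonlinear regime

Define the three-wave density of states and its weighted integral,

$$
\nu_k=\frac1{8N^2}\sum_{k_1+k_2+k_3\equiv k}\ \sum_{\pm,\pm,\pm}\delta_{\pm\omega_{k_1}\pm\omega_{k_2}\pm\omega_{k_3}},\qquad
J_k=\int\frac{\omega_k^2\;\nu_k(d\Omega)}{(\omega_k+|\Omega|)^2}, \tag{19}
$$

where the congruence is modulo $2\pi$.

***Theorem 4 –*** *(a) Let $g\le1/2$ and $\zeta=g\ln(1/g)$. In the Gibbs state,*

$$
\Big|G_k-g^2\Big(\frac9{16}\sigma^2+\frac32J_k\Big)\Big|+\Big|D_k-\frac32g^2J_k\Big|\le Cg^2\min\Big(\frac{\zeta}{\omega_k},\,\zeta^{1/3}\Big). \tag{20}
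$$

*(b) Let $g\to0$ with $2\le N\le g^{-\alpha}$ for some fixed $\alpha<3$. In the state $\bar\mu$ generated by random-phase data, for every continuous periodic $\chi$,*

$$
\frac1N\sum_k\chi(k)\Big[\frac{\omega_kn_kG_k}{g^2}-\frac9{16}\sigma^2-\frac32J_k\Big]\to0 . \tag{21}
$$

The proofs are in Appendices B and C. Since Eq. (20) is uniform in $k$, it also determines $\mathrm N_{\rm ghost}/\mathrm N_{\rm tot}$, uniformly in $N$.

The term $\frac9{16}\sigma^2g^2$ equals $m_k^2/(4n_k^2)$ at leading order. The term in $J_k$ is the irreducible part, and it is of comparable size. As $N\to\infty$, $\nu_k$ becomes a probability measure with second moment 6 and, by Eq. (B5), no atoms. Jensen's inequality then gives $J_k\ge\omega_k^2/(\omega_k+\sqrt6)^2$. At $k=\pi$ this continuum carries more than one third of the ghosts. Its share vanishes for long waves.

As a check, for $N=2$ the chain is the Duffing oscillator $\ddot x=-4(x+gx^3/2)$. At amplitude $A$, its relative frequency shift is $3gA^2/16$ and its third harmonic has amplitude $gA^3/64$. With $\langle A^2\rangle=2$ and $\langle A^6\rangle=48$, these give $G\simeq111g^2/512$. Equation (20) gives the same value, with $J=13/256$.

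## V. General systems with cubic nonlinearity

Take finitely many modes, closed under $k\to-k$, with $\omega_k>0$ and Hamiltonian $\sum\omega_k|a_k|^2+gW$, where $W$ is quartic and translation invariant. In the notation of Ref. [3], $i\dot a_1=\omega_1a_1+gF_1$ with

$$
F_1=\sum_{2,3,4}\big(T^{(1)}_{1234}a_2a_3a_4\delta_1^{234}+T^{(2)}_{1234}a_2^*a_3a_4\delta_{12}^{34}+T^{(3)}_{1234}a_2^*a_3^*a_4\delta_{123}^{4}+T^{(4)}_{1234}a_2^*a_3^*a_4^*\delta_{1234}\big). \tag{22}
$$

Each Kronecker symbol equates the sums of its lower and upper wave numbers. The coefficients are symmetric under exchange of like factors.

***Theorem 5 –*** *Consider invariant measures with uniformly bounded eighth moments that converge weakly, as $g\to0$, to the random-phase Gaussian ensemble with some spectrum $n_k>0$. Put $P_k=2\sum_lT^{(3)}_{k,-k,l,l}\,n_l$. Then*

$$
\frac{m_k}{g}\to-\frac{P_k(n_k+n_{-k})}{\omega_k+\omega_{-k}}. \tag{23}
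$$

*Against bounded continuous functions vanishing for $\Omega\ge0$,*

$$
\begin{aligned}
\frac{\mathcal N_1}{g^2}\to{}&\frac{|P_1|^2n_{-1}}{(\omega_1+\omega_{-1})^2}\,\delta(\Omega+\omega_{-1})\\
&+\sum_{2,3,4}\frac{n_2n_3n_4}{(\omega_1-\Omega)^2}\Big[2|T^{(2)}_{1234}|^2\delta_{12}^{34}\,\delta(\Omega+\omega_2-\omega_3-\omega_4)\\
&\qquad+2|T^{(3)}_{1234}|^2\delta_{123}^{4}\,\delta(\Omega+\omega_2+\omega_3-\omega_4)\\
&\qquad+6|T^{(4)}_{1234}|^2\delta_{1234}\,\delta(\Omega+\omega_2+\omega_3+\omega_4)\Big].
\end{aligned} \tag{24}
$$

*Proof –* Stationarity gives the exact relations

$$
(\omega_k+\omega_{-k})m_k=-g\langle F_ka_{-k}+F_{-k}a_k\rangle,\qquad(\Omega-\omega_k)^2\mathcal N_k=g^2S_{F_k},
$$

and the bound $\|a_k(t)-e^{-i\omega_kt}a_k(0)\|_2\le g|t|\,\|F_k\|_2$.

By the moment bound, averages of polynomials of degree at most six in $a(0)$ and $a(t)$ converge to their values for the linear Gaussian field. Lévy's continuity theorem then shows that $S_{F_k}$ converges weakly to its Gaussian value.

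In the Gaussian ensemble, $F_k$ is the orthogonal sum of a multiple of $a_k$, the term $P_ka_{-k}^*$, and the four Wick-ordered sums in Eq. (22). Their pairings number $6,2,2,6$. The multiple of $a_k$ and the $T^{(1)}$ sum have positive frequencies, and the remaining terms give Eq. (24).

Finally, $P_k$ is the Gaussian average of $\partial^2W/\partial a_k^*\partial a_{-k}^*$. Hence $P_k=P_{-k}$, which gives Eq. (23). ∎

If $W\ge0$, the hypothesis holds for both $\mu$ and $\bar\mu$. The total variation distance between $\mu_t$ and $\mu$ is constant in time and tends to zero with $g$, and energy conservation bounds the moments.

Equation (23) confirms the anomalous spectrum of Ref. [3], but Eq. (24) differs from its ghost spectrum in two ways.

1. For $n_k=n_{-k}$, the first term has weight $|m_k|^2/(4n_k)$, consistent with the linear model of Ref. [4]. For the chain, the formula of Ref. [3], evaluated with the stationary $m_k$, has modulus $|m_k|^2/n_k$.
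2. The three-wave sum appears in neither theory. It contributes even in phase-invariant systems, where $m_k=0$, whenever an interacting quartet has $\omega_2>\omega_3+\omega_4$.

## VI. Conclusion

Random-phase Rayleigh-Jeans data in the β-FPUT chain develop the predicted anomalous correlator and keep it for all times. That correlator fixes a lower bound on the ghost fraction, which the thermal chain always exceeds. The excess is a three-wave continuum at weak nonlinearity and is bounded by static averages at any nonlinearity. Renormalized waves minimize the ghosts but cannot eliminate them.

Some limitations remain. Theorems 1 and 4(b) concern averages over wave numbers. Theorem 4(b) restricts the length of the chain, because our entropy bound does not exclude rare sites of large amplitude in longer chains. Theorem 5 holds for a fixed number of modes.

## Appendix A

*Two known inequalities –* By Caffarelli's theorem [13], a standard Gaussian measure reweighted by $e^{-W}$, with $W$ convex, is the image of that Gaussian under a 1-Lipschitz map. Hence $\mu$ inherits, for every $g\ge0$, the Gaussian inequalities [14]

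$$
\|F-\langle F\rangle\|_b\le C_b\big\||\nabla F|\big\|_b\quad(b\ge2),\qquad
\mu(\Psi>\langle\Psi\rangle+v)\le e^{-v^2/2}\quad(v\ge0), \tag{A1}
$$

for polynomial $F$ and 1-Lipschitz $\Psi$.

Let $\rho_j(t)$ be the stretches evolved by the *linear* flow, which is an isometry of $X$. They are centered 1-Lipschitz functions of the initial point, so their moments are bounded. For a polynomial $Q$, the squared gradient of $\sum_jw_jQ(\rho_j(t))$ is at most $\sum_j|w_j|^2Q'(\rho_j(t))^2$. Therefore

$$
\Big\|\sum_jw_j\big[Q(\rho_j(t))-\langle Q(\rho_0(t))\rangle\big]\Big\|_b\le C_{Q,b}\Big(\sum_j|w_j|^2\Big)^{1/2}. \tag{A2}
$$

We also use the transport inequality of Ref. [15]. For $\mu\propto e^{-H}$ with $H$ convex, and any probability density $\mu'$,

$$
\inf\ \mathbb E\big[H(y)-H(x)-\nabla H(x)\cdot(y-x)\big]\le\operatorname{Ent}(\mu'|\mu). \tag{A3}
$$

The infimum is over joint laws with $x\sim\mu$ and $y\sim\mu'$, and Ent is the relative entropy.

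*A coupling valid for all times –* Let $W=\sum r_j^4/4$. Taylor's formula for $\ln\langle e^{-sW}\rangle_0$ gives

$$
\operatorname{Ent}(\mu_0|\mu)=\int_0^g(g-s)\operatorname{Var}_s(W)\,ds\le Cg^2N, \tag{A4}
$$

where $\operatorname{Var}_s$ is the Gibbs variance at nonlinearity $s$, bounded by Eq. (A2). The flow preserves $\mu$, so the same bound holds for $\mu_t$ and, by convexity, for $\bar\mu$.

Since

$$
\tfrac14(x+d)^4-\tfrac14x^4-x^3d\ge d^4/12,
$$

the cost in Eq. (A3) dominates $\frac12|y-x|^2+\frac g{12}\sum_j(y_j-x_j)^4$, where $x_j,y_j$ denote stretches.

Couple both $\mu_0$ and $\mu_t$ to $\mu$, join the two couplings, and apply a common random lattice shift. We obtain a shift-invariant pair $x\sim\mu_0$, $y\sim\mu_t$ whose difference $d=y-x$ obeys

$$
\mathbb E|d|^2\le Cg^2N,\qquad \mathbb E\,d_j^2\le Cg^2,\qquad \mathbb E\,d_j^4\le Cg. \tag{A5}
$$

The same holds with $y\sim\bar\mu$.

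*Proof of Theorem 1 –* We have

$$
|y_0y_l^3-x_0x_l^3|\le C(|x_0|+|x_l|)^3(|d_0|+|d_l|)+C(d_0^4+d_l^4),
$$

and the right side has mean at most $Cg$.

Let $Y_k(t)=\langle\operatorname{Re}(\hat r_k^*\widehat{r^3}_k)\rangle_t$. Then $Y_k(0)=3\sigma$, and the inverse Fourier transform of $Y_k(t)$ is $\frac12\langle r_0(r_l^3+r_{-l}^3)\rangle_t$. Hence, for all $t$,

$$
\max_l\Big|\frac1N\sum_ke^{ikl}\big(Y_k(t)-3\sigma\big)\Big|\le Cg. \tag{A6}
$$

Next let $B_k$ be $A_k$ or $\omega_ka_ka_{-k}$. Each is a quadratic form in $(\hat r_k,\hat p_k)$ with bounded coefficients, so

$$
|B_k(y)-B_k(x)|\le C(|\hat x_k||\hat d_k|+|\hat d_k|^2).
$$

The weights $w_k=\min(1,1/(\tau|k|))$ satisfy $N^{-1}\sum w_k^2\le C/\tau$. The Cauchy-Schwarz inequality and Eq. (A5) give

$$
\frac1N\sum_kw_k\big|\langle B_k\rangle_t-\langle B_k\rangle_0\big|\le C(g\tau^{-1/2}+g^2). \tag{A7}
$$

Put $\theta(k)=(1-\tau|k|)_+$ and average Eq. (7) over $[t_0,t_0+\tau]$:

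$$
\omega_k\overline m_k+\tfrac32\sigma g=\theta\big(\omega_k\overline m_k+\tfrac32\sigma g\big)-\frac g2(1-\theta)(\overline Y_k-3\sigma)+\frac{1-\theta}{\tau\omega_k}\big(\langle A_k\rangle_{t_0+\tau}-\langle A_k\rangle_{t_0}\big).
$$

We have $\theta\le w_k$, $N^{-1}\sum\theta\le C/\tau$, $(1-\theta)/(\tau\omega_k)\le Cw_k$ and $\langle a_ka_{-k}\rangle_0=0$. So Eq. (A7) bounds the first and third terms.

The Fourier coefficients of $\theta$ are nonnegative and sum to one. So Eq. (A6) bounds the contribution of the second term by $Cg^2$. ∎

## Appendix B

Here we prove Theorem 4(a). Norms refer to $\mu$. Let

$$
h(r)=r^3-3\sigma r,\qquad u=\widehat{h(r)}_k,\qquad u_t=N^{-1/2}\sum_je^{-ikj}h(\rho_j(t)).
$$

By Eq. (A2), $\|u_t\|_2\le C$. We first show that

$$
\Big|\langle u(t)u^*\rangle-6\int e^{-i\Omega t}\nu_k(d\Omega)\Big|\le C\min\{1,\,g(1+|t|)\}. \tag{B1}
$$

*Replacing the flow –* The nonlinear and linear generators differ by $g\mathcal B$, where $\mathcal B=\sum_l(r_l^3-r_{l-1}^3)\partial/\partial p_l$. Duhamel's formula and invariance of $\mu$ give

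$$
\|u(t)-u_t\|_2\le g|t|\sup_s\|\mathcal Bu_s\|_2,\qquad
\mathcal Bu_s=N^{-1/2}\sum_{j,l}e^{-ikj}h'(\rho_j(s))K_{jl}(s)\,r_l^3 . \tag{B2}
$$

Here $K(s)$ is the circulant matrix with symbol $-\omega\sin\omega s$, whose norm is at most 2.

Shift invariance gives $\langle\mathcal Bu_s\rangle=0$. Differentiating the two factors separately,

$$
|\nabla\mathcal Bu_s|^2\le\frac2N\sum_jh''(\rho_j)^2\Big|\sum_lK_{jl}r_l^3\Big|^2+\frac{18}N\sum_lr_l^4\Big|\sum_jK_{jl}e^{-ikj}h'(\rho_j)\Big|^2 .
$$

Both inner sums are bounded in $L^4$ by Eq. (A2), because $\sum_jK_{jl}^2\le4$ and $|\sum_jK_{jl}e^{-ikj}|\le2$. Equation (A1) then gives $\|\mathcal Bu_s\|_2\le C$ for all $s$.

*Evaluating the average –* Let $\partial_l$ be the derivative tangent to $X$ with $\partial_lr_j=\delta_{jl}-1/N$ and $\partial_lp_j=0$. Define

$$
z_l=-e^{H}\partial_l^3e^{-H}=\xi_l^3-3\xi_l\,\partial_l\xi_l+\partial_l^2\xi_l,\qquad \xi_l=\partial_lH .
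$$

With $M_n=N^{-1}\sum r_j^n$,

$$
\begin{aligned}
\xi_l&=r_l+g(r_l^3-M_3),\\
\partial_l\xi_l&=\sigma+3g\big[(1-2/N)r_l^2+M_2/N\big],\\
\partial_l^2\xi_l&=6g(1-3/N+3/N^2)\,r_l .
\end{aligned}
$$

Thus $\hat z_k-u$ is $g$ times a finite sum of terms $M_2^aM_3^b\,\widehat{r^n}_k$ with bounded coefficients. Hölder's inequality and Eq. (A2) give $\|\hat z_k-u\|_2\le Cg$.

We also have $\partial_l\rho_j(t)=\gamma_{j-l}(t)$, where $\gamma_j(t)=N^{-1}\sum_{k'}e^{ik'j}\cos\omega_{k'}t$. Three integrations by parts give the exact identity

$$
\langle u_t\hat z_k^*\rangle=N^{-1/2}\sum_le^{ikl}\langle\partial_l^3u_t\rangle=6\sum_je^{-ikj}\gamma_j(t)^3=6\int e^{-i\Omega t}\nu_k(d\Omega). \tag{B3}
$$

Together with Eq. (B2), this proves Eq. (B1).

*From time to frequency –* The Fourier transform of $\phi$ is bounded by $C/(1+s^2)$, as two integrations by parts show. For $0<\lambda\le2$, Eq. (B1) therefore implies

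$$
\Big|\int\phi(\Omega/\lambda)\,d(S_u-6\nu_k)\Big|\le C\int_0^\infty\frac{\min\{1,g(1+s/\lambda)\}}{1+s^2}\,ds\le\frac{C\zeta}{\lambda}. \tag{B4}
$$

Since $\hat f_k$ is the component of $g\widehat{r^3}_k$ orthogonal to $\hat r_k$, we have $\kappa\eta^2\le Cg^2$. Equations (14) and (18) then give

$$
\eta^2=1+3\sigma g+O(g^2),\qquad \|\hat f_k-gu\|_2\le Cg^2 .
$$

Also $|\phi(x/\eta)-\phi(x)|\le Cg$, because $x\phi'(x)$ is bounded. Equations (15) and (17) become

$$
G_k=\frac9{16}\sigma^2g^2+D_k+O(g^3),\qquad D_k=\frac{g^2}4\int\phi(\Omega/\omega_k)\,dS_u+O(g^3).
$$

Taking $\lambda=\omega_k$ in Eq. (B4) proves Eq. (20) for $\omega_k\ge\zeta^{2/3}$.

*Long waves –* For every interval $I$ of length $\lambda$,

$$
\nu_k(I)\le C(\sqrt\lambda+1/N). \tag{B5}
$$

To see this, fix $k_1$ and put $k'=k-k_1$. The case $k'\equiv0$ contributes at most $1/N$. Otherwise, the four values of $\pm\omega_{k_2}\pm\omega_{k_3}$ are

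$$
\pm4\sin\frac{k'}4\cos\Big(\frac{k_2}2-\frac{k'}4\Big),\qquad\pm4\cos\frac{k'}4\sin\Big(\frac{k_2}2-\frac{k'}4\Big).
$$

These are sinusoids in $k_2$ of amplitude at least $\omega_{k'}$. Each falls in a given translate of $I$ on a bounded number of intervals, of total length at most $C\sqrt{\lambda/\omega_{k'}}$. Counting lattice points and using $N^{-1}\sum\omega_{k'}^{-1/2}\le C$ gives Eq. (B5).

Now let $\omega_k<\lambda=\zeta^{2/3}$. Then $1/N\le\omega_k/4<\lambda$, so Eq. (B5) gives $\int\phi(\Omega/\lambda)\,d\nu_k\le C\sqrt\lambda$. Since $\phi(\Omega/\omega_k)\le\phi(\Omega/\lambda)$, Eq. (B4) shows that both $J_k$ and $\int\phi(\Omega/\omega_k)\,dS_u$ are at most

$$
C(\sqrt\lambda+\zeta/\lambda)\le C\zeta^{1/3}.
$$

This completes the proof of Eq. (20). ∎

## Appendix C

Here we prove Theorem 4(b). Constants may depend on $\alpha$. In any stationary state, Eqs. (3) and (5) give

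$$
\omega_kn_kG_k=\frac{g^2}4\int\phi(\Omega/\omega_k)\,S_{\widehat{r^3}_k}(d\Omega). \tag{C1}
$$

For the linear flow under $\mu_0$, the spectral measure on the right is $\frac92\sigma^2(\delta_{\omega_k}+\delta_{-\omega_k})+6\nu_k$. It produces exactly the constants in Eq. (21). We must justify this replacement.

*Moments above the sixth –* Let $R=g^{-1/3}$ and $\Psi=\big(\sum_j(|r_j|-R)_+^2\big)^{1/2}$. This function is 1-Lipschitz, and under $\mu$

$$
\langle\Psi\rangle^2\le NR^{-6}\langle r_0^8\rangle\le Cg^2N.
$$

Put $L=\ln(d\mu_0/d\mu)=H_4+\text{const}$. Equations (A2) and (A4) give $\|L\|_{L^4(\mu_0)}\le C(1+g^2N)$. Split the initial data according to whether $L>v^2/4$. Invariance of $\mu$ and Eq. (A1) give

$$
\mu_t(\Psi>\langle\Psi\rangle+v)\le\mu_0(L>v^2/4)+e^{-v^2/4}.
$$

Hence $\langle\Psi^8\rangle_t\le C(1+g^2N)^4$ for all $t$, and the same bound holds under $\bar\mu$.

Since $\alpha<3$, we can choose $b\in(6,8]$ with $\alpha(b/2-1)\le b$. Then

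$$
\big\langle(|r_0|-R)_+^b\big\rangle_{\bar\mu}\le N^{-1}\langle\Psi^b\rangle_{\bar\mu}\le C\big(1+g^bN^{b/2-1}\big)\le C.
$$

Considering the cases $|y_0|\le2|x_0|$, $|y_0|\ge2R$ and the remaining one, we find

$$
|y_0|^b\le C\big[|x_0|^b+(|y_0|-R)_+^b+R^{b-2}(y_0-x_0)^2\big].
$$

With the coupling (A5) and $R^{b-2}g^2\le1$, this yields $\langle|r_0|^b\rangle_{\bar\mu}\le C$.

*Convergence of the spectrum –* Evolve $y\sim\bar\mu$ by the nonlinear flow and the coupled point $x\sim\mu_0$ by the linear flow. Duhamel's formula reads

$$
r(t)=\rho(t)+g\int_0^tK(t-s)\,r^3(s)\,ds .
$$

Shift invariance, Eq. (A5) and the moment bound show that corresponding stretches differ by at most $Cg(1+|t|)$ in $L^2$. By interpolation with $L^b$, the difference tends to zero in $L^6$. So, for each fixed $t$ and uniformly in $j$, $\langle r_j^3(t)r_0^3\rangle_{\bar\mu}$ differs from its linear Gaussian value by $o(1)$.

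This correlation is the Fourier transform of the measure

$$
\Sigma=\frac1N\sum_k\delta_k\otimes S_{\widehat{r^3}_k},
$$

where $k=0$ is now included. Any sequence of parameters has a subsequence on which $N$ is constant or tends to infinity. Along it, the Gaussian counterpart of $\Sigma$ converges weakly, being either constant or a Riemann sum. By Lévy's continuity theorem, $\Sigma$ has the same limit.

The test function $\chi(k)\phi(\Omega/\omega_k)$, set to zero at $k=0$, is bounded, and it is continuous for $k\ne0$. For constant $N$ the wave numbers are discrete. For $N\to\infty$ the limit gives no mass to $k=0$, since each wave number has Gaussian mass at most $15/N$. In both cases the two integrals have the same limit, and Eq. (C1) gives Eq. (21). ∎
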